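\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\Be}{\mathbf B_{\mathrm e}}
\newcommand{\so}{\mathscr O}
\newcommand{\sL}{\mathscr L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cg}{\check{\mathfrak g}}
\newcommand{\cp}{\check{\mathfrak p}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\res}{\operatorname{res}}

\begin{document}
\title[Homogeneous towers and dual towers]{On homogeneous $p$-adic towers and the classification of dual towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

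\begin{abstract}
We classify, near a point, the $p$-adic Lie towers over smooth rigid analytic spaces that have an infinitesimally transitive group of symmetries. They correspond to morphisms of Lie algebra bundles on the Fargues--Fontaine curve. We deduce a local classification of homogeneous dual towers, and we show that two Lie algebras occur in a dual tower if and only if they are related by a minuscule modification. The groups need not be reductive or algebraic, and the towers need not be perfectoid. In particular, the two Lie algebras of any dual tower are forms of each other. This answers a question of Dospinescu and Nizio{\l} and makes their de Rham and Hyodo--Kato flip-flopping unconditional.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Faltings \cite{Fal1} and Fargues \cite{Far1} showed that the Lubin--Tate and Drinfeld towers become isomorphic at infinite level. Scholze and Weinstein \cite{SW1}, \cite{SW2} extended this duality to all basic local Shimura varieties. Each of these proofs starts from a reductive group and a moduli problem.

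Dospinescu and Nizio{\l} \cite{DN} isolated the abstract structure. Let $C$ be a complete algebraically closed extension of $\Q_p$. A \emph{dual tower} is a diamond $T$ over $C$ with commuting actions of compact $p$-adic Lie groups $G$ and $\check G$, such that the two maps
\begin{equation}\label{dual}
X\xleftarrow{\ \pi\ }T\xrightarrow{\ \check\pi\ }\check X
\end{equation}
are a pro-\'etale $G$-torsor and a pro-\'etale $\check G$-torsor over smooth rigid analytic spaces. They compared the de Rham and Hyodo--Kato cohomologies of the two sides at infinite level, provided that the Lie algebras $\fg$ and $\cg$ have the same Betti numbers. They left open whether this condition always holds.

Behind this lie two more basic questions: which dual towers exist, and what makes a tower have a dual? We answer both, locally, for towers with transitive symmetry. For arbitrary dual towers we determine the possible pairs $(\fg,\cg)$.

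\subsection{Motivation and strategy}
Let $X_{\rm FF}$ be the Fargues--Fontaine curve of $C^\flat$, with structure sheaf $\so$ and with the point $\infty$ defined by $C$. Let $\Be$ be the ring of functions on $X_{\rm FF}$ with poles only at $\infty$. For finite-dimensional Lie algebras $\fg,\cg$ over $\Q_p$, a \emph{minuscule modification} is an isomorphism of Lie algebras over $\Be$
\[
\alpha:\cg\otimes\Be\xrightarrow{\ \sim\ }\fg\otimes\Be
\]
such that $\alpha$ and $\alpha^{-1}$ have at most simple poles at $\infty$.

\begin{theorem}[Lie algebras of dual towers]\label{main0}\leavevmode
\begin{enumerate}
\item Every point $\tau\in T(C)$ of a dual tower determines a canonical minuscule modification $\alpha_\tau:\cg\otimes\Be\xrightarrow{\sim}\fg\otimes\Be$. In particular $\fg\otimes\overline{\Q}_p\simeq\cg\otimes\overline{\Q}_p$.
\item Every minuscule modification, between any two finite-dimensional Lie algebras over $\Q_p$, arises in this way.
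\end{enumerate}
\end{theorem}

Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$ with perfect residue field, and take $C=\widehat{\overline K}$. Dual towers over $K$ are defined in the same way. As in \cite{DN}, the cohomology of $X_\infty$ means the colimit of the cohomologies of the finite levels of $\pi$, and similarly for $\check X_\infty$.

\begin{corollary}[Unconditional flip-flopping]\label{flip}
Let $T$ be a dual tower over $K$ with $X$ and $\check X$ partially proper. For all $i\geq0$ there are isomorphisms
\[
H^i_{{\rm dR},c}(X_\infty)\simeq H^i_{{\rm dR},c}(\check X_\infty),\qquad
H^i_{{\rm HK},c}(X_{\infty,C})\simeq H^i_{{\rm HK},c}(\check X_{\infty,C}),
\]
equivariant for an open subgroup of $G\times\check G$. The second one respects Frobenius, monodromy and the Galois action.
\end{corollary}

The proof of Theorem \ref{main0} has three steps. First, away from $\infty$, every $G$-torsor $T\to X$ is locally constant. More precisely, near $\tau$ there is a unique equivariant \emph{period function} $f$ from $T$ to the points of $G$ in a period sheaf where Fontaine's element $t$ is invertible, with $f(\tau)=1$.

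Second, uniqueness forces a symmetry of the tower to multiply $f$ on the right by a constant. This gives a homomorphism $\alpha$ from the Lie algebra of symmetries to $\fg\otimes\Be$, which we call the \emph{moment}. The function $f$ can have an essential singularity at $\infty$, but $\alpha$ has at most a simple pole.

Third, a dual tower has two moments, and they are inverse to each other. In the other direction, a tower can be rebuilt from its moment by solving a Frobenius equation.

\subsection{The basic classification results}
Let $H$ be a compact $p$-adic Lie group with Lie algebra $\fh$, acting continuously on a smooth rigid space $X$ over $C$, and let $x\in X(C)$. We call $(X,x)$ \emph{homogeneous} if the map $\fh_C\to {\rm T}_xX$ to the tangent space is onto. The germ of $X$ at $x$ is then determined by the kernel $\fp$ of this map, which can be any subalgebra of $\fh_C$. The \emph{dilatation} of $\fh$ along $\fp$ is the bundle of Lie algebras
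\[
\sL(\fh,\fp):=\{v\in\fh\otimes\so:\ v(\infty)\in\fp\}
\]
on $X_{\rm FF}$.

\begin{theorem}[Homogeneous towers]\label{main1}
Let $(X,x)$ be homogeneous under $H$, with stabilizer $\fp$, and let $G$ be a compact $p$-adic Lie group. The moment defines a bijection between
\begin{enumerate}
\item isomorphism classes of germs of pointed $H$-equivariant pro-\'etale $G$-torsors over $(X,x)$;
\item morphisms of Lie algebra bundles $\sL(\fh,\fp)\to\fg\otimes\so$ on $X_{\rm FF}$.
\end{enumerate}
\end{theorem}

Here passing to germs allows us to shrink the space and both groups (see Section \ref{germs}). The bundle $\sL(\fh,\fp)$ does not determine $\fh$, and this is the source of duality: a homogeneous dual tower is a single Lie algebra bundle written as a dilatation in two ways.

\begin{theorem}[Homogeneous dual towers]\label{main2}
Fix $\fg$ and $\cg$. There is a bijection between
\begin{enumerate}
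\item isomorphism classes of germs of pointed dual towers $(T,\tau)$ such that $(X,\pi(\tau))$ is homogeneous under $\check G$;
\item triples $(\fp,\cp,\alpha)$, where $\fp\subset\fg_C$ and $\cp\subset\cg_C$ are subalgebras and
\[
\alpha:\sL(\cg,\cp)\xrightarrow{\ \sim\ }\sL(\fg,\fp)
\]
is an isomorphism of Lie algebra bundles.
\end{enumerate}
Under this bijection $\alpha=\alpha_\tau$, the space $X$ has stabilizer $\cp$, and $\check X$ is homogeneous under $G$ with stabilizer $\fp$.
\end{theorem}

\begin{remark}[Scope]
Theorems \ref{main1} and \ref{main2} are local statements. Theorem \ref{main0} needs no homogeneity, but we do not classify the non-homogeneous dual towers themselves. Our results concern the geometry of towers. They do not compute the cohomology of any tower, and they do not address the questions in the Langlands program that motivate \cite{DN}.
\end{remark}

\begin{remark}[Related work]\leavevmode
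\begin{enumerate}
\item For a basic local Shimura datum, the existence of the dual tower is \cite[Cor.~23.3.2]{SW2}, and it is global. Our construction in Section \ref{exist} adapts the idea of that proof to groups that exist only near the identity. The commutative case is closely related to the classifications of \cite{SW1} and \cite{Far2}.
\item Lemma \ref{chart} is the Tate--Sen method \cite{BC}, in the form used by Faltings for small representations \cite{Fal2}. We include the proof because we must stay inside a possibly non-algebraic group. The principle that local systems give connections away from $\infty$ is known: see \cite{MT} for $q$-connections, \cite{DRC} for locally analytic vectors in period sheaves, and \cite{ABLRS} for a general framework.
\item The residue of the moment is computed by the geometric Sen morphism of Pan \cite{Pan} and Rodr\'iguez Camargo \cite{RC}. Lemma \ref{sen} is a form of their theorem that this morphism kills locally analytic functions. Howe \cite{How} describes tangent spaces of towers by bundles on the Fargues--Fontaine curve.
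\item Theorem \ref{main1} is analogous to Wang's classification of invariant connections on homogeneous bundles \cite{Wang}.
\end{enumerate}
\end{remark}

\noindent{\bf Notation and conventions.} All spaces are over $C$, and sheaves are v-sheaves on perfectoid spaces over $C$. We write $\widehat\so$ for their structure sheaf. Unadorned tensor products are over $\Q_p$. Groups act on the left. We fix $\varepsilon=(1,\zeta_p,\dots)\in C^\flat$ and put $t=\log[\varepsilon]$.

\section{Preliminaries}
In this section we fix the period sheaves and solve a Frobenius equation near the identity of a Lie group.

\subsection{Period sheaves}
Let $S=\Spa(R,R^+)$ be affinoid perfectoid. Normalize the spectral norm of $R^\flat$ by $|p^\flat|=p^{-1}$. For $s>0$, the ring $W(R^{\flat+})[1/p,1/[p^\flat]]$ carries the Gauss norm
\[
\Big\|\sum p^n[a_n]\Big\|_s=\sup_n p^{-n}|a_n|^s .
\]
Fix a rational number $r$ with $r<1<pr$. Let $\BB_0(S)$, $\BB_1(S)$ and $\BB(S)$ be the completions for $\|\cdot\|_r$, for $\|\cdot\|_{pr}$, and for the maximum of the two. Put $\BB_\partial=\BB_0\times\BB_1$. We have an isometric embedding
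\[
\BB\hookrightarrow\BB_\partial,\qquad b\mapsto(b_0,b_1),
\]
and Frobenius is an isometric isomorphism $\varphi:\BB_1\to\BB_0$. We write $B\subset B_\partial$ for the values on $\Spa C$. Thus $B$ is the ring of functions on a closed annulus, and $X_{\rm FF}$ is obtained by gluing the two boundary circles of this annulus along $\varphi$.

We use the following standard facts; see \cite[Ch.~5, 6]{KL}, \cite[\S II.1, Prop.~II.2.1, Prop.~II.2.5]{FS} and \cite{FF}.
\begin{enumerate}
\item[(P1)] $\BB$ and $\BB_\partial$ are v-sheaves, and their norms can be computed on v-covers.
\item[(P2)] The element $t$ is a unit in $B_\partial$. The sequence $0\to\BB\xrightarrow{t}\BB\xrightarrow{\theta}\widehat\so\to0$ is exact, and $\theta$ has norm at most $1$.
\item[(P3)] The map $D:\BB\to\BB_0$, $D(b)=b_0-\varphi(b_1)$, has kernel $\underline{\Q}_p$ and is surjective for the pro-\'etale topology. Moreover $\Be=\{b\in B[1/t]: b_0=\varphi(b_1)\}$.
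\item[(P4)] The map $y\mapsto\log[y]$ identifies the topological group $1+\mathfrak m_{C^\flat}$ with a closed $\Q_p$-subspace of $B$. The map $\theta$ sends this subspace onto $C$, with kernel $\Q_pt$.
\end{enumerate}
We fix a continuous $\Q_p$-linear section $\lambda:C\to\log[1+\mathfrak m_{C^\flat}]$ of $\theta$. For $b\in t^{-1}B$ we put $\res b=\theta(tb)$.

\begin{lemma}\label{lin}
There is a constant $\kappa\geq1$ with the following property. For every affinoid perfectoid $S$ and every $a\in\BB_0(S)$, there are an affinoid pro-\'etale cover $S'\to S$ and $b\in\BB(S')$ with $D(b)=a$ and $\|b\|\leq\kappa\|a\|$.
\end{lemma}
\begin{proof}
It suffices to find $b$ with $\|b\|\leq\kappa\|a\|$ and $\|a-D(b)\|\leq\eta\|a\|$, for a fixed $\eta<1$. One then iterates and passes to the limit of the covers. By density and the formula for the Gauss norm, we may assume that $a=[y]$ with $y\in R^\flat$.

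If $|y|\leq p^{-1}$, take $b=[y]$; then $\|b\|=\|a\|$ and $a-D(b)=[y^p]$. If $|y|\geq p$, take $b=-[y^{1/p}]$; then $\|b\|=\|a\|$ and $a-D(b)=[y^{1/p}]$. In the remaining case $\|a\|\geq p^{-r}$, and $y$ is pulled back from the coordinate of the perfectoid disc of radius $p$ over $C^\flat$. By (P3) we can solve the equation once on a cover of this disc, and we pull back the solution.
\end{proof}

\subsection{Small groups}
For each Lie algebra $\fg$ that occurs, fix an embedding $\fg\subset M_n(\Q_p)$ by Ado's theorem. For a commutative Banach $\Q_p$-algebra $A$ and $0<e\leq p^{-2}$, put
\[
G_e(A)=\{\exp a:\ a\in\fg\otimes A,\ \|a\|\leq e\}\subset {\rm GL}_n(A).
\]
By the Campbell--Hausdorff formula this is a group, and
\begin{equation}\label{bch}
\|\log(\exp a\exp b)-a-b\|\leq p\|a\|\,\|b\|.
\end{equation}
For small $e$, the groups $G_e(\Q_p)$ form a basis of open subgroups of $G$. We define $H_e$ and $\check G_e$ in the same way.

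A bounded homomorphism of Lie algebras integrates to a homomorphism of sufficiently small groups, and we denote both by the same letter. Conversely, a continuous homomorphism $H\to G_e(A)$ comes, near $1$, from a unique homomorphism of Lie algebras $\fh\to\fg\otimes A$.

For $g\in G_e(\BB)$ put $\delta(g)=g_0^{-1}\varphi(g_1)\in G_e(\BB_0)$.

\begin{lemma}\label{lang}
Assume that $p\kappa e<1$. Over $G_{e/\kappa}(\BB_0)$, the map $\delta:G_e(\BB)\to G_e(\BB_0)$ is a torsor for left multiplication by $\underline{G_e(\Q_p)}$.
\end{lemma}
\begin{proof}
We have $\delta(g)=\delta(g')$ if and only if $D(g'g^{-1})=0$. By (P3), this means that $g'g^{-1}\in\underline{G_e(\Q_p)}$.

For local surjectivity, let $G_e(\BB)$ act on $G_e(\BB_0)$ by $m*a=m_0\,a\,\varphi(m_1)^{-1}$. We must show that every $a\in G_{e/\kappa}(\BB_0)$ lies locally in the orbit of $1$. Apply Lemma \ref{lin} in a basis of $\fg\cap M_n(\Z_p)$. Locally we obtain $b\in\fg\otimes\BB$ with $D(b)=-\log a$ and $\|b\|\leq\kappa\|\log a\|$. By \eqref{bch},
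\[
\|\log(\exp(b)*a)\|\leq p\kappa^2\|\log a\|^2\leq p\kappa e\|\log a\|.
\]
We iterate. The product of the elements $\exp(b)$ converges on the limit of the covers.
\end{proof}

\subsection{Germs and homogeneous spaces}\label{germs}
Let $T\to X$ be a pro-\'etale $G$-torsor over a smooth rigid space, and let $\tau\in T(C)$ lie over $x$. An \'etale map of rigid spaces is a local isomorphism at every $C$-point. So, for each open subgroup $G'\subset G$, there is a $G'$-subtorsor through $\tau$ over some neighborhood of $x$. These subtorsors form a basis of neighborhoods of $\tau$. \emph{Shrinking} means replacing $T$ by one of them.

The torsor is \emph{$H$-equivariant} if $H$ acts continuously on $T$ and commutes with $G$. A quasi-compact open subspace is stable under an open subgroup of $H$, and shrinking also allows us to replace $H$ by an open subgroup. A \emph{germ} is a pointed equivariant torsor up to shrinking. The Lie algebras are kept fixed throughout. Germs of pointed dual towers are defined in the same way.

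Suppose that $H$ acts continuously on $X$. After shrinking, $X$ is a polydisc and every $h\in H$ satisfies $\|h-1\|\leq p^{-2}$ as an operator on its ring of functions. The action is then the exponential of an action of $\fh$ by derivations. For small $e$ it therefore extends to the rigid analytic group $H_e(\widehat\so)$. We write $v\mapsto v_x$ for the differential $\fh_C\to{\rm T}_xX$ of the orbit map, and $\fp$ for its kernel.

If $(X,x)$ is homogeneous and $e$ is small, the implicit function theorem shows that the stabilizer of $x$ in $H_e(\widehat\so)$ is the exponential of the ball of radius $e$ in $\fp$. It also shows that the quotient by this stabilizer is a neighborhood of $x$. Conversely, this quotient defines a homogeneous germ for any subalgebra $\fp\subset\fh_C$.

\section{Period functions}
Let $T\to X$ be a pro-\'etale $G$-torsor over a smooth rigid space of dimension $d$, and let $\tau\in T(C)$ lie over $x$. We trivialize $T$ near $\tau$ after extending scalars to $\BB_\partial$. No symmetry is used in this section.

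\subsection{Toric charts}
Let $U=\Spa C\langle y_1^{\pm1},\dots,y_d^{\pm1}\rangle$, with base point $(1,\dots,1)$. Every neighborhood of $x$ contains one that is isomorphic to $U$ as a pointed space. Let $U_\infty\to U$ be the perfectoid torus. It is a torsor under $\Gamma=\{\gamma^u:u\in\Z_p^d\}$, with standard generators $\gamma_1,\dots,\gamma_d$. Put $Y_i=[y_i^\flat]$, so that $(\gamma^u)^*Y_i=[\varepsilon^{u_i}]Y_i$.

The monomials $Y^\nu$, for $\nu\in\Z[1/p]^d$, form an orthonormal basis of $\BB(U_\infty)$ over $B$, and of $\BB_\partial(U_\infty)$ over $B_\partial$. We write
\[
\BB(U_\infty)=A\oplus A',\qquad A=B\langle Y_1^{\pm1},\dots,Y_d^{\pm1}\rangle,
\]
where $A'$ is the closed span of the $Y^\nu$ with $\nu\notin\Z^d$.

\begin{lemma}\label{const}
We have $\BB_\partial(U)=B_\partial$. The elements $[\varepsilon^a]-1$, for $a\in\Z[1/p]\setminus\Z$, are units of $B$ with uniformly bounded inverses.
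\end{lemma}
\begin{proof}
For $a\neq0$ the element $[\varepsilon^a]-1$ is not a zero divisor in $B_\partial$. Taking $\Gamma$-invariants in $\BB_\partial(U_\infty)$ gives the first claim.

If $a\notin\Z$, then $[\varepsilon^a]-1$ divides $[\varepsilon^{1/p}]-1$ in $W(\so_{C^\flat})$. The latter element divides $t$ and does not vanish at $\infty$, which is the only zero of $t$ on our annulus. So it is a unit of $B$.
\end{proof}

When $X=U$, put $T_\infty=T\times_UU_\infty$. This is an affinoid perfectoid space. It has the base point $\tau_\infty$ over $\tau$ given by $y_i^\flat=1$.

\begin{lemma}\label{chart}
Fix $e$. After shrinking, we have $X=U$, and there is $\Phi\in G_e(\BB(T_\infty))$ such that
\[
\Phi(\tau_\infty)=1,\qquad g^*\Phi=g\Phi\quad(g\in G),\qquad c_\gamma:=\Phi^{-1}\gamma^*\Phi\in G_e(A)\quad(\gamma\in\Gamma).
\]
\end{lemma}
\begin{proof}
The constants implicit in $O(\cdot)$ below do not depend on $T$ or on the chart. So we may first make $G$ as small as we need, and then choose the chart.

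(1) \emph{Equivariance under $G$.} Start with $\Phi=1$, and put $a_g=\Phi^{-1}g^{-1}g^*\Phi$. Then $a_{gg'}=a_{g'}\cdot g'^*a_g$. Let $\eta=\sup_g\|\log a_g\|$; we are done if $\eta=0$. Choose an open normal subgroup $N\subset G$ on which $\|\log a_g\|\leq\eta^2$.

By almost purity there is a function $y$ on the tilt of $T_\infty/N$ whose trace to the tilt of $U_\infty$ is $1$, and whose norm is as close to $1$ as we like. The trace of $[y]$ equals $1+\sum_{k\geq1}p^k[w_k]$ with $|w_k|\leq|y|$, so it is a unit close to $1$. Dividing $[y]$ by it gives $\omega\in\BB(T_\infty/N)$ with trace $1$ and $\|\omega\|\leq p$.

Put $m=\sum_g g^*\omega\cdot\log a_g$, where $g$ runs over representatives of $G/N$. The cocycle relation and \eqref{bch} give
\[
g^*m=m-\log a_g+O(\eta^2)\qquad(g\in G).
\]
Replacing $\Phi$ by $\Phi\exp(m)$ therefore replaces $\eta$ by $O(\eta^2)$. The process converges to a small $\Phi$ with $g^*\Phi=g\Phi$. The $c_\gamma$ are now $G$-invariant, so their entries lie in $\BB(U_\infty)$.

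(2) \emph{Descent to $A$.} Write $\log c_{\gamma_i}=b_i+b_i'$ with $b_i\in\fg\otimes A$ and $b_i'\in\fg\otimes A'$. Put $\eta=\max\|b_i+b_i'\|$ and $\eta'=\max\|b_i'\|$. Take the $A'$-component of the logarithm of the relation $c_{\gamma_i}\gamma_i^*c_{\gamma_j}=c_{\gamma_j}\gamma_j^*c_{\gamma_i}$. Since $A$ is a $\Gamma$-stable subring, we obtain
\[
(\gamma_i^*-1)b_j'-(\gamma_j^*-1)b_i'=O(\eta\eta').
\]
For each $\nu\notin\Z^d$ choose an index $i$ with $\nu_i\notin\Z$. Let $m\in\fg\otimes A'$ be the element whose coefficient of $Y^\nu$ is that of $-b_i'$ divided by $[\varepsilon^{\nu_i}]-1$. By Lemma \ref{const}, we have $m=O(\eta')$ and $b_j'+(\gamma_j^*-1)m=O(\eta\eta')$ for all $j$.

Replacing $\Phi$ by $\Phi\exp(m)$ preserves $G$-equivariance, does not increase $\eta$, and replaces $\eta'$ by $O(\eta\eta')$. In the limit all $c_{\gamma_i}$, and hence all $c_\gamma$, lie in $G_e(A)$. Finally, multiply $\Phi$ on the right by $\Phi(\tau_\infty)^{-1}\in G_e(B)$.
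\end{proof}

\subsection{Existence and uniqueness}
\begin{proposition}\label{period}
There is a unique germ at $\tau$ of a map $f:T\to G_e(\BB_\partial)$ such that $f(\tau)=1$ and $g^*f=gf$ for all $g\in G$ near $1$. It satisfies $f_0=\varphi(f_1)$.
\end{proposition}
\begin{proof}
If $f$ and $f'$ are two such germs, then $f^{-1}f'$ descends to a toric neighborhood of $x$. By Lemma \ref{const} it is constant, hence equal to $1$. The same argument applied to $f_0$ and $\varphi(f_1)$ proves the last claim.

For existence, choose $\Phi$ as in Lemma \ref{chart}. The group $\Gamma$ acts on $A^n$ by $v\mapsto c_\gamma\gamma^*v$. This action is continuous for the operator norm, because $\|[\varepsilon^{ak}]-1\|\leq\|[\varepsilon^a]-1\|$ for $a\in\Z_p$ and $k\in\Z$. So for small $u$, the matrix $c_{\gamma^u}$ is given by a convergent power series $c(u,Y)\in M_n(A)[[u]]$. Its logarithm has coefficients in $\fg\otimes A$. The cocycle relation becomes the identity of power series
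\[
c(u+u',Y)=c(u,Y)\,c(u',\exp(tu)Y).
\]
Define
\begin{equation}\label{psi}
\Psi(z):=c(z/t,1)=1+t^{-1}\sum_iz_iN_i+\cdots\ \in M_n(B[1/t])[[z_1,\dots,z_d]].
\end{equation}
Here $N_i\in\fg\otimes B$. Over $B_\partial$ this series converges on a small polydisc, and it satisfies
\begin{equation}\label{shift}
\Psi(z+tu)=\Psi(z)\,c(u,\exp z).
\end{equation}

Let $W\subset T_\infty$ be the open subspace where $|y_i^\flat-1|\leq\eta$ for all $i$, with $\eta$ small. Its stabilizer $\Gamma'\subset\Gamma$ is a small open subgroup, and its other translates are disjoint from it. Thus $W/\Gamma'$ is an open neighborhood of $\tau$ in $T$. On $W$ the sections $\log Y_i$ of $\BB$ are small, so we may put
\begin{equation}\label{fdef}
f=\Phi\cdot\Psi(\log Y)^{-1}.
\end{equation}
By \eqref{shift}, this function is $\Gamma'$-invariant. It descends to $W/\Gamma'$ and has the required properties.
\end{proof}

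We call $f$ the \emph{period function} of $(T,\tau)$.

\subsection{The Sen morphism}
With the notation of \eqref{psi}, define a $C$-linear map
\[
\Theta:{\rm T}_xX\to\fg_C,\qquad \partial/\partial y_i\mapsto\theta(N_i).
\]
Up to normalization, this is the geometric Sen morphism at $\tau$. We will not need its independence of the chart.

\begin{lemma}\label{sen}
Let $Z$ be a smooth rigid space with a continuous action of $G$, and let $q:T\to Z$ be $G$-equivariant. For a sufficiently small chart, the image of $\Theta$ lies in the stabilizer of $q(\tau)$ in $\fg_C$.
\end{lemma}
\begin{proof}
We may assume that $Z$ is a polydisc on which $G_e(\widehat\so)$ acts, and that $\Phi$ takes values in $G_e(\BB)$. The map $q'=\theta(\Phi)^{-1}\cdot q$ is $G$-invariant, so it is a map $U_\infty\to Z$. It satisfies $\gamma^*q'=\theta(c_\gamma)^{-1}\cdot q'$.

Hence, for each coordinate $w$ of $q'$, the function $u\mapsto(\gamma^u)^*w$ is given by a convergent power series on a ball around $0$. The coefficient of each monomial $y^\nu$ in this function is also locally constant in $u$, so it is constant on that ball. Therefore $\theta(c_{\gamma^u})$ fixes $q'$ for small $u$. Evaluate at $\tau_\infty$ and differentiate in $u$.
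\end{proof}

\section{Group actions and period functions}
We now assume that $T\to X$ is $H$-equivariant. We do not assume that $X$ is homogeneous.

\begin{proposition}\label{moment}
There is a unique homomorphism of Lie algebras $\alpha:\fh\to\fg\otimes\Be$ such that, near $\tau$,
\begin{equation}\label{equiv}
h^*f=f\cdot\alpha(h)^{-1}\qquad\text{for all $h\in H$ near $1$.}
\end{equation}
It has at most a simple pole at $\infty$, and $\res\alpha(v)=\Theta(v_x)$ for $v\in\fh$. In particular, $\alpha$ extends to a morphism of Lie algebra bundles $\sL(\fh,\fp)\to\fg\otimes\so$.
\end{proposition}
\begin{proof}
Shrink so that $f$ is defined on a subtorsor over a torus and $H$ preserves this subtorsor. For $h\in H$, the function $f^{-1}h^*f$ is $G$-invariant. By Lemma \ref{const} it is the constant $f(h\tau)$. It follows that $h\mapsto f(h\tau)^{-1}$ is a continuous homomorphism $H\to G_e(B_\partial)$. Let $\alpha:\fh\to\fg\otimes B_\partial$ be its derivative. Then \eqref{equiv} holds and determines $\alpha$. By Proposition \ref{period}, we have $\alpha(v)_0=\varphi(\alpha(v)_1)$.

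It remains to study $\alpha$ inside the annulus. Return to the chart used in \eqref{fdef}. For $h$ near $1$, put
\[
\zeta(h)=\big(\lambda(\log y_i(hx))\big)_{1\leq i\leq d}\in B^d .
\]
Since $\lambda$ is continuous and $\Q_p$-linear, $\zeta(h)$ is an analytic function of $\log h$. Its linear term is $v\mapsto(\lambda(v_i))_i$, where the $v_i$ are the coordinates of $v_x$.

By (P4), $\zeta(h)_i=\log[w_i]$ for an element $w_i\in C^\flat$ near $1$. The elements $w_i^\sharp$ and $y_i(hx)$ are near $1$ and have the same logarithm, so they are equal. Thus the $w_i$ define a lift $\tau_h\in W(C)$ of $h\tau$. Evaluating \eqref{fdef} at $\tau_h$ gives
\begin{equation}\label{key}
\alpha(h)^{-1}\,\Psi(\zeta(h))=\Phi(\tau_h)\in M_n(B).
\end{equation}

The left side is an analytic function of $\log h$ with coefficients in $M_n(B_\partial)$. It takes values in the closed subspace $M_n(B)$, so all its Taylor coefficients lie in $M_n(B)$. For the linear term this says
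\[
\alpha(v)\in t^{-1}\sum_i\lambda(v_i)N_i+M_n(B).
\]
Hence $\alpha(v)\in\fg\otimes t^{-1}B$ and $\res\alpha(v)=\Theta(v_x)$. By (P3), $\alpha(v)\in\fg\otimes\Be$. The $C$-linear extension of $\res\alpha$ kills $\fp$, which is the last claim.
\end{proof}

We call $\alpha$ the \emph{moment} of $(T,\tau)$. By Proposition \ref{period} it depends only on the germ.

\section{Homogeneous towers}
In this section we prove Theorem \ref{main1}. Let $(X,x)$ be homogeneous under $H$, with stabilizer $\fp$.

\subsection{The moment determines the tower}
\begin{proposition}\label{unique}
Two pointed $H$-equivariant $G$-torsors $(T,\tau)$ and $(T',\tau')$ over $(X,x)$ with the same moment have isomorphic germs.
\end{proposition}
\begin{proof}
Apply Lemma \ref{chart} to both torsors over the same torus, and use primes for the objects attached to $T'$. Near $(\tau,\tau')$ in $T\times_XT'$, consider
\[
F=f\cdot f'^{-1}=\Phi\cdot\Sigma(\log Y)\cdot\Phi'^{-1},\qquad \Sigma:=\Psi^{-1}\Psi'\in M_n(B[1/t])[[z]].
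\]
We claim that $\Sigma$ has coefficients in $M_n(B)$.

Since the two moments agree, \eqref{key} gives
\[
\Sigma(\zeta(h))=\Phi(\tau_h)^{-1}\Phi'(\tau'_h)\in M_n(B).
\]
So all Taylor coefficients of $v\mapsto\Sigma(\zeta(\exp v))$ lie in $M_n(B)$. Suppose that the claim fails. Let $\Sigma_k$ be the homogeneous component of $\Sigma$ of lowest degree that has a pole, and let $j\geq1$ be the order of this pole. The components of lower degree, and the series $\zeta$, have coefficients in $B$. Looking at the terms of degree $k$ in $v$, we find that
\[
\Sigma_k(\lambda(v_1),\dots,\lambda(v_d))\in M_n(B)\qquad\text{for all }v\in\fh .
\]
Therefore the nonzero polynomial $\theta(t^j\Sigma_k)$ on ${\rm T}_xX$ vanishes at $v_x$ for all $v\in\fh$. But $\fh$ is Zariski dense in $\fh_C$, and $\fh_C\to{\rm T}_xX$ is onto. This contradiction proves the claim.

Since $B\to B_\partial$ is isometric, $\Sigma$ converges on a small polydisc over $B$. Hence $F$ has entries in $\BB$ near $(\tau,\tau')$. We also have $F_0=\varphi(F_1)$. By (P3), $F$ takes values in $\underline{G_e(\Q_p)}$.

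For $g,g'\in G$ and $h\in H$ near $1$ we have
\[
F(gw,g'w')=gF(w,w')g'^{-1},\qquad F(hw,hw')=F(w,w'),\qquad F(\tau,\tau')=1.
\]
After shrinking, $F$ is defined on all of $T\times_XT'$. The locus where it takes values in $G$ is open, stable under $G\times G$, and contains $(\tau,\tau')$. So it is the preimage of a neighborhood of $x$. Over this neighborhood $F(w,w')w'$ does not depend on $w'$, and $w\mapsto F(w,w')w'$ is a pointed equivariant isomorphism $T\to T'$.
\end{proof}

\subsection{Every moment occurs}\label{exist}
Let $\alpha:\sL(\fh,\fp)\to\fg\otimes\so$ be a morphism of Lie algebra bundles. Equivalently, $\alpha$ is a homomorphism $\fh\to\fg\otimes\Be$ with at most a simple pole, whose residue kills $\fp$. It induces a bounded homomorphism $\fh\otimes\BB_\partial\to\fg\otimes\BB_\partial$ that commutes with $\varphi$. By (P2), this homomorphism maps
\[
\mathfrak l:=\{a\in\fh\otimes\BB:\ \theta(a)\in\fp\otimes_C\widehat\so\}
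\]
into $\fg\otimes\BB$. Put $L_e=H_e(\BB)\cap\exp(\mathfrak l)$.

\begin{lemma}\label{coset}
For small $e$, the map $k\mapsto\theta(k)x$ identifies $H_e(\BB)/L_e$ with a subsheaf of $X$ that contains an open neighborhood of $x$.
\end{lemma}
\begin{proof}
By Section \ref{germs}, $L_e$ is the stabilizer of $x$. The orbit map $H_e(\widehat\so)\to X$ has an analytic section near $x$ that sends $x$ to $1$. On a smaller neighborhood, the logarithm of this section lies in $p^j(\fh\cap M_n(\Z_p))\otimes_{\Z_p}\widehat\so^+$ with $p^{-j}\leq e$. It then lifts to $H_e(\BB)$ on every affinoid perfectoid, because $\theta:W(R^{\flat+})\to R^+$ is onto.
\end{proof}

For small $e_1,e_2$ consider the sheaf
\begin{equation}\label{P}
P(e_1,e_2)=\big\{(k,g)\in H_{e_1}(\BB)\times G_{e_2}(\BB):\ \log\delta(g)=\alpha(\log\delta(k))\big\}.
\end{equation}
The group $H_{e_1}(\Q_p)\times G_{e_2}(\Q_p)$ acts on it by left multiplication. We call $(e_1,e_2)$ \emph{adapted} if Lemma \ref{coset} applies to $e_1$, Lemma \ref{lang} applies to $e_2$, and $\|\alpha\|e_1\leq e_2/\kappa$.

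\begin{proposition}\label{existence}
There is a pointed $H$-equivariant $G$-torsor over a neighborhood of $x$, after shrinking the groups, whose moment is $\alpha$.
\end{proposition}
\begin{proof}
Choose an adapted pair. By Lemma \ref{lang}, the projection $P(e_1,e_2)\to H_{e_1}(\BB)$ is a $G_{e_2}(\Q_p)$-torsor. We have $\delta(km)=m_0^{-1}\delta(k)\varphi(m_1)$. So $L_{e_1}$ acts on $P(e_1,e_2)$ by
\begin{equation}\label{relation}
(k,g)\cdot m=(km,\ g\,\alpha(m)).
\end{equation}
This action lifts the free action on $H_{e_1}(\BB)$ and commutes with the left actions. Therefore
\[
Q(e_1,e_2):=P(e_1,e_2)/L_{e_1}\longrightarrow H_{e_1}(\BB)/L_{e_1}
\]
is an $H_{e_1}(\Q_p)$-equivariant $G_{e_2}(\Q_p)$-torsor. By Lemma \ref{coset} we may restrict it to a quasi-compact open neighborhood of $x$. Call the result $T$, and let $\tau$ be the class of $(1,1)$. A v-torsor under a profinite group is a pro-\'etale torsor \cite[Lemma 10.13]{Sch}.

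The function
\[
f(k,g)=g\,\alpha(k)^{-1}\in G_{e_2}(\BB_\partial)
\]
is invariant under \eqref{relation}, is equivariant for $G_{e_2}(\Q_p)$, and equals $1$ at $\tau$. By Proposition \ref{period} it is the period function of $(T,\tau)$. It satisfies $h^*f=f\alpha(h)^{-1}$, so the moment is $\alpha$.
\end{proof}

Theorem \ref{main1} follows from Propositions \ref{moment}, \ref{unique} and \ref{existence}.

\section{Dual towers}
Let $T$ be a dual tower as in \eqref{dual}, and let $\tau\in T(C)$ have images $x$ and $\check x$. The torsor $\pi$ is $\check G$-equivariant. It has a period function $f$ and a moment $\alpha_\tau=\alpha:\cg\to\fg\otimes\Be$. In the same way, $\check\pi$ has a period function $\check f$ and a moment $\check\alpha:\fg\to\cg\otimes\Be$. We extend both moments $\Be$-linearly.

\subsection{The two moments}
\begin{proposition}\label{inverse}
The maps $\alpha$ and $\check\alpha$ are inverse to each other.
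\end{proposition}
\begin{proof}
For $g\in G$ and $\check g\in\check G$ near $1$ we have, near $\tau$,
\[
(g\check g)^*f=g\,f\,\alpha(\check g)^{-1},\qquad (g\check g)^*\check f=\check g\,\check f\,\check\alpha(g)^{-1}.
\]
By the construction in Proposition \ref{period}, $\check f$ is as close to $1$ as we like on a small neighborhood of $\tau$. So $\alpha(\check f)$ is defined there.

The function $f\cdot\alpha(\check f)$ is $\check G$-invariant. By Lemma \ref{const}, applied to $\check X$, it is the constant $1$. Pulling back by $g$ gives $g\cdot\alpha(\check\alpha(g))^{-1}=1$ for all $g$ near $1$. Thus $\alpha\check\alpha={\rm id}$. The identity $\check\alpha\alpha={\rm id}$ follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main0}(1)]
By Propositions \ref{moment} and \ref{inverse}, $\alpha_\tau$ is a minuscule modification. In particular, the $\Q_p$-scheme of isomorphisms $\cg\to\fg$ has a $\Be$-point. This scheme is of finite type, so it has a $\overline\Q_p$-point.
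\end{proof}

\begin{proof}[Proof of Corollary \ref{flip}]
The isomorphisms are proved in \cite[Cor.~1.5]{DN} under the one additional hypothesis that $\dim H^i(\fg,K)=\dim H^i(\cg,K)$ for all $i$. We may assume that $T$ is not empty, so that $T_C$ has a $C$-point. Lie algebra cohomology commutes with extension of scalars. The hypothesis therefore follows from Theorem \ref{main0}(1) applied to $T_C$.
\end{proof}

\subsection{Construction of the dual}
\begin{proposition}\label{construct}
Let $\alpha:\sL(\cg,\cp)\xrightarrow{\sim}\sL(\fg,\fp)$ be an isomorphism of Lie algebra bundles. There is a pointed dual tower with moment $\alpha$ in which $X$ and $\check X$ are homogeneous, with stabilizers $\cp$ and $\fp$.
\end{proposition}
\begin{proof}
Let $X$ and $\check X$ be the homogeneous germs attached to $(\cg,\cp)$ and $(\fg,\fp)$. Apply Section \ref{exist} to $\alpha$, with $H=\check G$. We get a sheaf $Q$ and an open subsheaf $T\subset Q$ that is a torsor over a neighborhood of $x$. Applied to $\alpha^{-1}$, the same construction gives $\check T\subset\check Q$ over a neighborhood of $\check x$. We show that $T$ and $\check T$ have the same germ.

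Choose $e$ smaller than all the radii used in these two constructions, and let $P=P(e,e)$. The equation in \eqref{P} is unchanged if we exchange $k$ with $g$ and $\alpha$ with $\alpha^{-1}$. So $P$ maps to both $Q$ and $\check Q$. Two sections $(k,g)$ and $(k',g')$ of $P$ have the same image in $Q$ if and only if
\[
\theta(\log(k^{-1}k'))\in\cp\otimes_C\widehat\so\qquad\text{and}\qquad \log(g^{-1}g')=\alpha(\log(k^{-1}k')).
\]
Since $\alpha$ identifies the two dilatations, this is also the condition for having the same image in $\check Q$. Hence the images of $P$ in $Q$ and in $\check Q$ are one and the same sheaf $\overline P$. Both inclusions of $\overline P$ are equivariant for $G_e(\Q_p)\times\check G_e(\Q_p)$.

Choose $e'\leq e$ such that $(e',e)$ is adapted. Then $Q(e',e)\subset\overline P$. Over a small neighborhood of $x$, the sheaf $Q(e',e)$ is a reduction of $T$ to the open subgroup $G_e(\Q_p)$, so it is open in $T$. Thus $\overline P$ contains an open neighborhood $T^\circ$ of the base point of $T$. By symmetry it contains an open neighborhood $\check T^\circ$ of the base point of $\check T$. Both are open in $\overline P$. So $T^\circ\cap\check T^\circ$ is open in $T$ and in $\check T$.

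Let $T_0$ be a quasi-compact open neighborhood of the base point in this intersection. Choose open subgroups $G_0\subset G_e(\Q_p)$ and $\check G_0\subset\check G_e(\Q_p)$ that stabilize it. Then $T_0$ is a $G_0$-torsor over an open subspace of $T/G_0$, and $T/G_0$ is finite \'etale over a neighborhood of $x$. Likewise, $T_0$ is a $\check G_0$-torsor over an open subspace of $\check T/\check G_0$. So $T_0$ is the required dual tower.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main0}(2)]
Let $\alpha$ be a minuscule modification, and put
\[
\sL=(\cg\otimes\so)\cap\alpha^{-1}(\fg\otimes\so).
\]
This is a bundle of Lie algebras. Since $\alpha$ has at most a simple pole, $\sL$ contains $\cg\otimes\so(-\infty)$, so it is a dilatation of $\cg$. Since $\alpha^{-1}$ has at most a simple pole, $\alpha(\sL)$ is a dilatation of $\fg$. Now apply Proposition \ref{construct}.
\end{proof}

\subsection{Classification}
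\begin{proof}[Proof of Theorem \ref{main2}]
Let $(T,\tau)$ be a pointed dual tower such that $(X,x)$ is homogeneous, with stabilizer $\cp$. By Propositions \ref{moment} and \ref{inverse}, its moment is an injective morphism $\alpha:\sL(\cg,\cp)\to\fg\otimes\so$.

Let $\check\Theta$ be the Sen morphism of $\check\pi$. Lemma \ref{sen}, applied to the $\check G$-equivariant map $\pi:T\to X$, shows that $\check\Theta$ takes values in $\cp$. By Proposition \ref{moment}, the residue of $\alpha^{-1}=\check\alpha$ then takes values in $\cp$. This means that
\[
\alpha^{-1}(\fg\otimes\so(-\infty))\subset\sL(\cg,\cp).
\]
So the image of $\alpha$ is a bundle of Lie algebras lying between $\fg\otimes\so(-\infty)$ and $\fg\otimes\so$. It therefore equals $\sL(\fg,\fp)$ for a unique subalgebra $\fp\subset\fg_C$.

We have attached a triple $(\fp,\cp,\alpha)$ to $(T,\tau)$. The subalgebra $\cp$ determines the germ of $X$, and then $\alpha$ determines the germ of $T$ by Proposition \ref{unique}. Every triple occurs, by Proposition \ref{construct}. In particular, $(T,\tau)$ has the same germ as the tower constructed there. This gives the description of $\check X$.
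\end{proof}

\subsection{Examples}
\subsubsection{Local Shimura varieties}
A $C$-point of a basic local Shimura variety at infinite level is a modification at $\infty$, of minuscule type $\mu$, between the trivial bundle and the bundle attached to $b$ (see \cite[Lectures 23, 24]{SW2}). On adjoint bundles it induces a minuscule modification in our sense. The universal modification, normalized at the chosen point, is equivariant, so it is the period function. Hence the induced modification is the moment. Theorem \ref{main2} then recovers the germ of the known duality. For the Lubin--Tate and Drinfeld towers over $\Q_p$, the moment is the isomorphism $\Delta\otimes\Be\simeq M_n(\Be)$ given by conjugation with a modification $\so^n\to\so(1/n)$. Here $\Delta={\rm End}(\so(1/n))$ is a central division algebra.

\subsubsection{Non-reductive groups}
Let $\alpha$ be a minuscule modification, and let $E$ be any finite-dimensional commutative $\Q_p$-algebra, possibly non-reduced or without unit. Then $\alpha\otimes E$ is a minuscule modification between $\cg\otimes E$ and $\fg\otimes E$. So for every such $E$ there is a dual tower with Lie algebras $\mathfrak{gl}_n(E)$ and $\Delta\otimes E$. For $n\geq2$ and $E=w\Q_p[w]/(w^m)$ with $m\geq3$, these Lie algebras are nilpotent and not commutative.

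\subsubsection{Homogeneity cannot be dropped}
Let $T\to X$ be any torsor under a commutative group $G$, and let $\check G=G$ act on $T$ in the same way. This is a dual tower with $\check X=X$, and its moment is $-{\rm id}$ whatever the torsor. So the moment does not determine a non-homogeneous dual tower.

\end{document}
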